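\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Conj}[subsection]{Conjecture}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\calC{\mathcal{C}}
\newcommand\calE{\mathcal{E}}
\newcommand\calK{\mathcal{K}}
\newcommand\calL{\mathcal{L}}
\newcommand\calR{\mathcal{R}}
\newcommand\calV{\mathcal{V}}
\newcommand\calY{\mathcal{Y}}
\newcommand\Four{\mathfrak{F}}
\newcommand\IC{\operatorname{IC}}
\newcommand\X{\mathrm{X}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}
\title{On minimality of the Kazhdan--Lusztig basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

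\begin{abstract}
P.~Pylyavskyy calls a unitriangular basis of the group algebra of $S_n$
positive if, roughly speaking, the elements $1+s_i$ act in it by
non-negative matrices on both sides. He conjectured that every positive
basis expands non-negatively in the Kazhdan--Lusztig basis, and proved
this for $n\le 8$.

We show that the conjecture is false for $n=10$. It fails for a basis
defined over $\ZZ$, and also for a basis all of whose structure constants
are non-negative. On the other hand, we prove it for every $n$ when the
expansion preserves the parity of the length.
\end{abstract}
\maketitle

\section{The minimality conjecture}

\subsection{Notations}
Let $s_1,\dots,s_{n-1}$ be the simple transpositions of $S_n$, let $\ell$
be the length and let $\le$ be the Bruhat order. We write $\calL(w)$ and
$\calR(w)$ for the sets of left and right descents of $w$. Permutations
are given in one-line notation, with $\X$ standing for $10$. In $\RR[S_n]$
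we put
\[
b_i=1+s_i,\qquad C_w=\sum_{z\le w}P_{z,w}(1)\,z,
\]
where $P_{z,w}$ is the Kazhdan--Lusztig polynomial \cite{KL1}. The
coefficient of $C_z$ in $h\in\RR[S_n]$ is denoted by $[C_z]h$.

Let $F\subset S_n$ be the set of $321$-avoiding permutations. The reduced
words $s_{i_1}\cdots s_{i_k}$ of an element $w\in F$ differ only by
commutations, so
\[
D_w=b_{i_1}\cdots b_{i_k}
\]
depends only on $w$.

Following \cite{P}, a basis $(A_w)_{w\in S_n}$ of $\RR[S_n]$ is called
\emph{positive} if
\begin{itemize}
\item[(U)] $A_w=w+\sum_{\ell(z)<\ell(w)}a_{z,w}z$;
\item[(C)] $a_{z,w}\ge 1$ whenever $z<w$ and $z$ is of the form $s_iw$ or
$ws_i$;
\item[(G)] left and right multiplication by every $b_i$ have non-negative
matrices in this basis.
\end{itemize}
It is \emph{fully positive} if moreover every product $A_xA_y$ is a
non-negative combination of the $A_w$. The basis $(C_w)$ is fully
positive, and so are the $p$-canonical bases.

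The usual definition of $C_w$ needs the Hecke algebra. T.~Goertzen and
G.~Williamson \cite{GW} asked whether it can be recognized inside the
group algebra as the smallest basis with suitable positivity properties.
In this direction P.~Pylyavskyy obtained the following result by a
computer classification \cite[Theorem 5.4]{P}.

\begin{Thm}
For $n\le 7$ the only positive basis is $(C_w)$. For $n=8$ there are
others, but all their elements are non-negative combinations of the $C_z$.
\end{Thm}

He then proposed that the last property persists
\cite[Conjecture 7.3]{P}.

\begin{Conj}\label{Co:main}
Let $(A_w)$ be a positive basis of $\RR[S_n]$. Then $[C_z]A_w\ge 0$ for
all $z$ and $w$.
\end{Conj}

Consider the following two involutions in $S_{10}$, of lengths $25$ and
$14$:
\[
u=6789\X12345,\qquad v=2176543\X98 .
\]

\begin{Thm}\label{T:main}
Let $n=10$ and $2<c\le 3$. Set
\[
A_u=D_u-c\,C_v,\qquad A_w=D_w\quad(w\in F,\ w\ne u),\qquad
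A_w=C_w\quad(w\notin F).
\]
\begin{enumerate}
\item The $A_w$ form a positive basis, all $a_{z,w}$ are non-negative, and
\[
[C_v]A_u=2-c<0 .
\]
\item If $c\le 9/4$, this basis is fully positive.
\end{enumerate}
\end{Thm}

Taking $c=3$ and $c=9/4$ we get

\begin{Cor}
Conjecture~\ref{Co:main} is false. It remains false if one restricts it to
bases of $\ZZ[S_n]$, and also if one restricts it to fully positive bases.
\end{Cor}

The number $\ell(u)-\ell(v)$ is odd. The next theorem shows that every
counterexample has to involve an odd difference of lengths.

\begin{Thm}\label{T:even}
Let $n$ be arbitrary and let $(A_w)$ be a positive basis such that
$[C_z]A_w=0$ whenever $\ell(w)-\ell(z)$ is odd. Then $[C_z]A_w\ge0$ for
all $z$ and $w$.
\end{Thm}

\begin{proof}
Put $m_{z,w}=[C_z]A_w$ and $M=(m_{z,w})$. We need three known facts about
descents and star operations (the latter are recalled in
Section~\ref{SS:KL}).
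\begin{itemize}
\item If $m_{z,w}\neq0$, then $\calL(w)\subset\calL(z)$ and
$\calR(w)\subset\calR(z)$. This follows from \cite[Lemma 2.1]{P}.
\item If a left or right star operation is defined at both $z$ and $w$,
then $m_{z^*,w^*}=m_{z,w}$ \cite[Lemma 3.8]{P}.
\item If $z\ne w$, then some sequence of star operations, defined on both,
turns them into permutations with different left or different right
descent sets (\cite{V}, cf.\ \cite[Lemma 3.5]{P}).
\end{itemize}
A \emph{chain} from $z$ to $w$ is a sequence of distinct elements
$z=x_0,\dots,x_k=w$ with all $m_{x_{j-1},x_j}\ne0$. Let $h(z,w)$ be the
largest possible $k$. If a star operation is defined at the two ends of a
chain, then by the first fact it is defined at all its terms. By the
second fact it therefore preserves $h(z,w)$.

Let $z\neq w$ and $m_{z,w}\ne0$. We prove $m_{z,w}\ge0$ by induction on
$h(z,w)$. After applying star operations, and exchanging left and right if
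necessary, we may assume that there is $i\in\calL(z)\setminus\calL(w)$.
The matrix of left multiplication by $b_i$ in the basis $(C_x)$ is $2E+N$.
Here $E$ is the diagonal projection onto the $C_x$ with $i\in\calL(x)$,
and $N$ reverses the parity of the length. Since $M$ preserves the parity,
$2M^{-1}EM$ is the parity preserving part of $M^{-1}(2E+N)M$. So
$E'=M^{-1}EM$ has non-negative entries by (G). From $EM=ME'$ we obtain
\[
m_{z,w}=\sum_x m_{z,x}E'_{x,w}.
\]
We have $E'_{w,w}=0$. If $E'_{x,w}\ne0$, there is a chain from $x$ to $w$,
because $M^{-1}$ is a polynomial in $M$. Thus every non-zero term has
$x=z$ or $h(z,x)<h(z,w)$, and it is positive by induction.
\end{proof}

\noindent
{\it Remark.} For $w\in F$, S.~Billey and G.~Warrington \cite{BW1} showed
that $D_w\ne C_w$ exactly when $w$ contains a ``hexagon''. This first
happens for $n=8$. In Theorem~\ref{T:main} the element $D_u$ contains
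$C_z$ for all four neighbours $z=s_iv,\ vs_i$ lying above $v$. Together
with the large value of $\mu(v,u)$, this leaves room to remove more copies
of $C_v$ than $D_u$ contains. Values $\mu>1$ in $S_{10}$ were discovered
by T.~McLarnan and G.~Warrington \cite{MW}, for a different pair, with a
computer. Our proof does not use a computer. We bound $\mu(v,u)$ by the
Mordell--Weil rank of a family of curves of genus one.

We do not know whether Conjecture~\ref{Co:main} holds for $n=9$, and we
make no claim for $n>10$. The optimization problem of \cite{GW} concerns
only the sum of all the $a_{z,w}$, and Theorem~\ref{T:main} does not
decide it.

\section{Proof of Theorem~\ref{T:main}}

\subsection{The Kazhdan--Lusztig basis}\label{SS:KL}
For $h,h'\in\RR[S_n]$ we write $h\succeq h'$ if $h-h'$ is a non-negative
combination of the $C_z$. For $z<w$ let $\mu(z,w)=\mu(w,z)$ be the
coefficient of $q^{(\ell(w)-\ell(z)-1)/2}$ in $P_{z,w}$. For all other
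pairs let $\mu=0$. We shall use the following results.

\smallskip
(a) \cite{KL1,KL2} The basis $(C_w)$ has non-negative structure constants.
We have $b_iC_w=2C_w$ if $i\in\calL(w)$, and otherwise
\[
b_iC_w=\sum_{z:\ i\in\calL(z)}\mu(z,w)C_z .
\]
If $w$ covers $z$, then $\mu(z,w)=1$. The anti-automorphism
$w\mapsto w^{-1}$ sends $C_w$ to $C_{w^{-1}}$.

(b) \cite[Theorem 4.2]{KL1} Suppose that three consecutive values do not
appear in $w$ in monotone order. The left star operation on these values
exchanges the leftmost and the rightmost of them. If it is defined at both
$z$ and $w$, then $\mu(z^*,w^*)=\mu(z,w)$. Right star operations are
obtained by passing to inverses.

(c) \cite{BW2,WY} Suppose that $z$ and $w$ agree at some positions. Let
$z'$ and $w'$ be the patterns left after deleting these positions. If
$z'\le w'$ and $\ell(w')-\ell(z')=\ell(w)-\ell(z)$, then
$P_{z,w}=P_{z',w'}$.

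(d) \cite{FG} The span $I$ of the $C_z$ with $z\notin F$ is a two-sided
ideal. The quotient by $I$ is the Temperley--Lieb algebra with loop value
$2$, and the $D_w$, $w\in F$, map to its diagram basis.

\smallskip
Let $I^+=\{h\in I: h\succeq0\}$. By (a) and (d), $I^+$ is stable under
left and right multiplication by any $h\succeq0$.

\begin{Lem}\label{L:prod}
Every product of the $b_i$ lies in $2^kD_w+I^+$ for some $k\ge0$ and
$w\in F$.
\end{Lem}

\begin{proof}
Suppose that the word is not a reduced word of an element of $F$. Then
after commutations it contains a factor $b_ib_i$, or a factor $b_ib_jb_i$
with $|i-j|=1$. Apply $b_i^2=2b_i$ or $b_ib_jb_i=b_i+C_{s_is_js_i}$, and
use induction on the number of letters.
\end{proof}

\subsection{The neighbours of $u$ and $v$}
From now on $n=10$. We have $u\in F$ and $\calL(u)=\calR(u)=\{5\}$. Set
\begin{align*}
u_1=u_9&=2678\X13459, & u_2=u_8&=3679\X12458,\\
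u_3=u_7&=4689\X12357, & u_4=u_6&=5789\X12346 .
\end{align*}
These elements lie in $F$, and
\begin{equation}\label{E:tower}
\begin{aligned}
D_u&=b_5D_{u_4}, & D_{u_4}&=b_4b_6D_{u_3},\\
D_{u_3}&=b_3b_7D_{u_2},\qquad & D_{u_2}&=b_2b_8D_{u_1}.
\end{aligned}
\end{equation}
Each half of the Temperley--Lieb diagram of $u$ consists of the five
nested arcs $(j,11-j)$. A diagram with the same right half belongs to the
permutation whose only right descent is $5$ and whose first five values
are the right ends of the arcs in the left half. For $i\le4$, left
multiplication by $b_i$ or $b_{10-i}$ replaces the arcs $(i,11-i)$ and
$(i+1,10-i)$ of $u$ by $(i,i+1)$ and $(10-i,11-i)$. It creates no loop.
The result is the diagram of $u_i$, so Lemma~\ref{L:prod} gives
\begin{equation}\label{E:Q}
b_iD_u=D_{u_i}+Q_i,\qquad Q_i\in I^+\qquad(i\ne5).
\end{equation}

The element $v$ is the longest element of $S_2\times S_5\times S_3$. Put
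\[
p=s_2v=3176542\X98,\qquad r=s_7v=2186543\X97 .
\]
None of $v,p,r$ lies in $F$. No element below $v$ has $2$ or $7$ as a
descent. Hence (a) gives
\begin{equation}\label{E:edges}
\begin{gathered}
b_2C_v=C_p,\qquad b_7C_v=C_r,\qquad b_iC_v=2C_v\quad(i\ne2,7),\\
b_3C_p\succeq C_v,\qquad b_6C_r\succeq C_v+C_{s_6r},\qquad
b_5C_{s_6r}\succeq C_r .
\end{gathered}
\end{equation}

\begin{Lem}\label{L:mu}
$\mu(p,u_4)=\mu(r,u_3)=1$.
\end{Lem}

\begin{proof}
The star operations on the values $3,4,5$ and then $6,7,8$ take $(p,u_4)$
to
\[
(4186532\X97,\ 4689\X12357).
\]
The star operation on $2,3,4$ takes $(r,u_3)$ to
\[
(3186542\X97,\ 3689\X12457).
\]
In both pairs the lengths differ by $5$, and the two permutations agree at
the positions $1,3,7,10$. In both cases deleting these positions gives
$(143265,\,456123)$, where the lengths again differ by $5$. The star
operation on $3,4,5$ takes this pair to $(153264,\,356124)$. Deleting the
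positions $2$ and $6$ gives $(1324,\,3412)$ and keeps the difference $3$.
Since $P_{1324,3412}=1+q$, the lemma follows from (b) and (c).
\end{proof}

Write $d(z,w)=[C_z]D_w$. This is a non-negative integer. The geometry
needed for Theorem~\ref{T:main} is contained in two estimates, which are
proved in Sections~\ref{SS:fiber} and~\ref{SS:elliptic}.

\begin{Prop}\label{P:fiber}
$d(v,u)\le2$.
\end{Prop}

\begin{Prop}\label{P:elliptic}
$\mu(v,u)\ge3$.
\end{Prop}

\begin{Lem}\label{L:Q}
We have $d(v,u)=2$, and
\begin{gather*}
Q_2\succeq4C_p,\qquad Q_7\succeq4C_r,\qquad Q_3\succeq8C_v,\qquad
Q_4\succeq6C_v,\\
Q_i\succeq7C_v\quad(i=1,6,8,9).
\end{gather*}
\end{Lem}

\begin{proof}
By Lemma~\ref{L:mu}, $b_5C_{u_4}\succeq C_p$ and $b_4C_{u_3}\succeq C_r$.
So \eqref{E:tower} and \eqref{E:edges} give $D_u\succeq C_p$ and
$D_u\succeq b_5b_6C_r\succeq2C_v+C_r$. Therefore
\begin{equation}\label{E:lower}
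D_u\succeq C_u+2C_v+C_p+C_r ,
\end{equation}
and $d(v,u)=2$ by Proposition~\ref{P:fiber}.

Next we go down the relations \eqref{E:tower}.
\begin{itemize}
\item From $b_5C_v=2C_v$ we get $d(v,u_4)\le1$.
\item From $b_5b_4b_6C_v=8C_v$ and $b_5b_4b_6C_r\succeq4C_v$ we get
$d(v,u_3)=d(r,u_3)=0$.
\item From $b_7b_3C_v=2C_r$ and $b_7b_3C_p\succeq C_r$ we get
$d(v,u_2)=d(p,u_2)=0$.
\item From $b_2b_8C_v=2C_p$ we get $d(v,u_1)=0$.
\end{itemize}
Now multiply \eqref{E:lower} by $b_i$ and subtract $D_{u_i}$. This gives
$[C_p]Q_2\ge4$ and $[C_r]Q_7\ge4$. For $i\ne2,5,7$ it gives
\[
[C_v]Q_i\ \ge\ \mu(v,u)+4+[C_v]\,b_i(C_p+C_r)-d(v,u_i).
\]
The third term is at least $1$ for $i=3,6$. The number $d(v,u_i)$ is at
most $1$, and it vanishes unless $i=4,6$. Since $Q_i\succeq0$,
Proposition~\ref{P:elliptic} finishes the proof.
\end{proof}

\subsection{Verification of the axioms}
Condition (U) is clear, and $[C_v]A_u=2-c$ by Lemma~\ref{L:Q}. For
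$w\ne u$ we have $A_w\succeq C_w$, while $A_u\succeq C_u-C_v$. Since
$v<u$ and $C_v=\sum_{z\le v}z$, all the $a_{z,w}$ are non-negative. Since
$\ell(v)<\ell(u)-1$, condition (C) holds too.

Let $\calC$ be the cone spanned by the $A_w$. It contains $I^+$. It also
contains all the $D_w$, because $D_u=A_u+cA_v$. By Lemma~\ref{L:prod} it
contains every product of the $b_i$. Hence
\begin{equation}\label{E:easy}
A_xA_y\in\calC\qquad\text{for }x,y\ne u .
\end{equation}
Further, $b_5A_u=2A_u$. Since $c\le3$, it follows from \eqref{E:Q},
\eqref{E:edges} and Lemma~\ref{L:Q} that
\begin{equation}\label{E:key}
b_iA_u=D_{u_i}+(Q_i-c\,b_iC_v)\in D_{u_i}+I^+\qquad(i\ne5).
\end{equation}
As $b_i=A_{s_i}$, this shows that $b_i\calC\subset\calC$ for all $i$.
Inversion fixes $u$ and $v$, so it sends $A_w$ to $A_{w^{-1}}$. Thus also
$\calC b_i\subset\calC$. This proves (G) and part (1) of the theorem.

Let us prove part (2). By \eqref{E:easy} and inversion, it is enough to
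show that $A_xA_u\in\calC$ for all $x$. If $x\in F$ and $x\ne u$, this
follows from (G). If $x\notin F$, then $x$ has at least two right
descents, so it has a right descent $i\ne5$. Then
$A_xA_u=\frac12C_x(b_iA_u)$, which lies in $I^+$ by \eqref{E:key}.

It remains to consider $A_u^2$. The element $u$ has a reduced word ending
in $s_3s_5s_4s_6s_5$. Write $D_u=h'h$, where $h=b_3b_5b_4b_6b_5$ and $h'$
is a product of the $b_i$. Apply the five factors of $h$ to $D_u$ one at a
time. By \eqref{E:Q} and Lemma~\ref{L:Q} we obtain successively, up to
adding elements of $I^+$,
\[
2D_u,\quad 2D_{u_4}+14C_v,\quad 4D_{u_4}+28C_v,\quad 4D_u+56C_v,\quad
4D_{u_3}+144C_v .
\]
On the other hand $hC_v=32C_v$. Multiplying by $h'$ and using
Lemma~\ref{L:prod}, we find $k\ge0$ and $w\in F$ such that
\[
D_u^2\in2^kD_w+\tfrac92\,D_uC_v+I^+ .
\]
Inversion fixes $D_u^2$, so $w=w^{-1}$ by (d). Averaging the last formula
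with its image under inversion gives
\[
D_u^2\in2^kD_w+\tfrac94(D_uC_v+C_vD_u)+I^+ .
\]
Hence for $c\le9/4$ the element
\[
A_u^2=D_u^2-c\,(D_uC_v+C_vD_u)+c^2C_v^2
\]
lies in $2^kD_w+I^+\subset\calC$. This proves Theorem~\ref{T:main},
granted the two propositions.

\subsection{Proof of Proposition~\ref{P:fiber}}\label{SS:fiber}
We work over $\CC$, with sheaves of $\QQ$-vector spaces. Intersection
complexes are normalized to be perverse. Let $e_1,\dots,e_{10}$ be the
standard basis of $\CC^{10}$ and let $E_j=\la e_1,\dots,e_j\ra$.

The Bott--Samelson variety of $u$ consists of the arrays of subspaces
$V_{ij}$, $0\le i,j\le5$, which increase with $i$ and with $j$ and satisfy
\[
\dim V_{ij}=i+j,\qquad V_{0j}=E_j,\qquad V_{i5}=E_{5+i}.
\]
Let $\sigma$ send an array to the flag
$(V_{10},\dots,V_{50},V_{51},\dots,V_{54})$. Let $\Phi$ be the fiber of
$\sigma$ over the flag with members $\la e_{v(1)},\dots,e_{v(i)}\ra$.

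By the decomposition theorem \cite{BBD} and \cite{KL2}, $d(v,u)$ is the
number of summands of $\sigma_*\QQ[25]$ of the form $\IC_v[-j]$, where
$\IC_v$ is the intersection complex of the Schubert variety of $v$. Here
$j$ has the parity of $\ell(u)-\ell(v)$, so it is odd. By duality, $j$ and
$-j$ occur equally often. Each such summand contributes a line to
$H^{11+j}(\Phi)$. So it is enough to show that $\Phi$ is the union of an
irreducible set of dimension $6$ and a set of dimension at most $5$.

On $\Phi$ we have $V_{11}=E_2$, $V_{34}=V_{43}=E_7$ and
$V_{44}=E_7+\CC e_9$. The other twelve spaces with $1\le i,j\le4$ lie
between $E_2$ and $E_7$. We regard them as subspaces of $M=E_7/E_2$. Let
$f_k$ be the image of $e_{k+2}$ in $M$, and put
\[
M'=\la f_1,\dots,f_4\ra,\qquad M''=\la f_2,\dots,f_5\ra .
\]
Put $U=V_{22}$, $G=V_{23}$ and $G'=V_{32}$. These have dimensions $2,3,3$
and satisfy
\[
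U\subset G\cap G',\qquad f_1\in G,\qquad f_5\in G'.
\]
Let $\Psi$ be the variety of all such triples. Its open part
$f_1,f_5\notin U$ is an open subset of the Grassmannian of planes in $M$,
which has dimension $6$. The rest of $\Psi$ has dimension at most $5$.
Consider five closed conditions on $\Psi$:
\begin{gather*}
(1)\ U\subset M',\qquad (2)\ f_2\in G,\qquad (3)\ G=G',\\
(4)\ f_4\in G',\qquad (5)\ U\subset M''.
\end{gather*}
The symmetry $f_k\leftrightarrow f_{6-k}$, $V_{ij}\leftrightarrow V_{ji}$
reverses this list.

\smallskip
{\it The fibers of $\Phi\to\Psi$.} Suppose that exactly $k$ of the
conditions hold at a point. We claim that the fiber over it has dimension
at most $k$, and that it is a single point if $k=0$. The fiber is a
product of three factors. One is the choice of $V_{33}\supset G+G'$. It is
a point unless (3) holds, and then it is $\PP^1$. The other two factors
are exchanged by the symmetry, so we only consider the choice of
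$V_{12},V_{13},V_{14},V_{24}$. These spaces have dimensions $1,2,3,4$.

The conditions on the first two are $V_{12}\subset U\cap V_{13}$ and
$f_1\in V_{13}\subset G\cap M'$. If (1) fails, then $V_{12}=U\cap M'$ and
$V_{13}=G\cap M'$. If (1) holds, then $V_{12}$ runs over $\PP^1$. It
determines $V_{13}$ unless $V_{12}=\la f_1\ra$, in which case $V_{13}$ has
at most one parameter. So there is at most one parameter altogether.

The conditions on the last two are
$V_{13}+\la f_2\ra\subset V_{14}\subset M'$ and $V_{24}\supset G+V_{14}$.
If (2) fails, they determine both spaces. If
$f_2\in G\setminus V_{13}$, then $V_{14}$ is determined and $V_{24}$ runs
over $\PP^1$. If $f_2\in V_{13}$, then $V_{14}$ runs over $\PP^1$. It
determines $V_{24}$ unless $V_{14}=G$, in which case $V_{24}$ runs over
$\PP^1$. Again there is at most one parameter, and the claim follows.

\smallskip
{\it The special loci in $\Psi$.} It remains to check that the locus where
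$k\ge1$ of the conditions hold has dimension at most $5-k$. Note that $U$
determines $G$ unless $f_1\in U$, in which case $G$ runs over $\PP^2$. The
same is true for $G'$ and $f_5$.

Let $k=1$. Under (1), the plane $U$ has $4$ parameters and determines
$G'$; the part $f_1\in U$ has dimension $2+2$. Under (2), the pair $(G,U)$
has $4$ parameters; the part $f_5\in U$ has dimension $1+2$. Under (3)
there are $4$ parameters.

Let $k=2$. Up to symmetry there are six pairs of conditions.
\begin{itemize}
\item[(1,2)] The space $G'$ is determined by $U$. If $G\subset M'$, then
$(G,U)$ has $1+2$ parameters. Otherwise $U=G\cap M'$, and there are $2$.
\item[(1,3)] The space $G$ runs over $\PP^2$, and $U=G\cap M'$.
\item[(1,4)] The space $G'$ runs over $\PP^2$, and $U=G'\cap M'$. We have
$f_1\in U$ for only one $G'$.
\item[(1,5)] We have $U\subset\la f_2,f_3,f_4\ra$, $G=U+\la f_1\ra$ and
$G'=U+\la f_5\ra$.
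\item[(2,3)] We have $G=G'=\la f_1,f_2,f_5\ra$.
\item[(2,4)] We have $G+G'=\la f_1,f_2,f_4,f_5\ra$. So $G$ and $G'$ run
over $\PP^1$, and $U=G\cap G'$.
\end{itemize}
Thus the dimension is at most $3$ for the pairs (1,2) and (4,5), and at
most $2$ for all other pairs. Every triple contains one of the other
pairs, which settles $k=3$. Finally, (3) is incompatible with (1,5) and
with (2,4). So for $k\ge4$ the conditions are exactly (1), (2), (4), (5).
They define the single point with $U=\la f_2,f_4\ra$. \qed

\subsection{Proof of Proposition~\ref{P:elliptic}}\label{SS:elliptic}
We show that the Fourier transform of the intersection complex of a
transversal slice comes from a family of curves of genus one. Then we
count divisors on these curves, as in the Shioda--Tate formula.

\smallskip
{\it Step 1: the slice.} The Schubert variety of $u$ consists of the flags
of the matrices $g$ with $g_{ij}=(g^{-1})_{ij}=0$ for $i-j>5$. The
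opposite cell through $v$ consists of the flags of the matrices $Lv$,
where
\[
L=\begin{pmatrix}1&0&0\\ L_{21}&1&0\\ L_{31}&L_{32}&1\end{pmatrix},\qquad
L^{-1}=\begin{pmatrix}1&0&0\\ -L_{21}&1&0\\
L_{32}L_{21}-L_{31}&-L_{32}&1\end{pmatrix},
\]
with blocks of sizes $2,5,3$. Let $S$ be the intersection of the two
varieties. For $g=Lv$ we have $g_{ij}=L_{i,v(j)}$ and
$(g^{-1})_{ij}=(L^{-1})_{v(i),j}$. So the equations of $S$ say that
$L_{31}=0$, that $L_{32}L_{21}=0$, and that certain corner entries of
$L_{21}$ and $L_{32}$ vanish. After reversing the order of the rows of
$L_{32}$ and of the columns of $L_{21}$, they read
\begin{equation}\label{E:slice}
\begin{pmatrix}
\alpha_1&\beta_1&\gamma_1&0&0\\
0&\alpha_2&\beta_2&\gamma_2&0\\
0&0&\alpha_3&\beta_3&\gamma_3
\end{pmatrix}
\begin{pmatrix}x_1&0\\x_2&y_2\\x_3&y_3\\x_4&y_4\\0&y_5\end{pmatrix}=0 .
\end{equation}
Thus $S$ is a cone in $V=V_1\oplus\dots\oplus V_5=\CC^{17}$. Here
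$V_1,V_2,V_3$ are the spaces of the three rows, and $V_4,V_5$ are the
spaces of $x$ and $y$. Being a slice of a Schubert variety, $S$ is
irreducible and normal. Its dimension is $11$. By \cite{KL2}, $\mu(v,u)$
is the dimension of the stalk of $\IC_S$ at $0$ in degree $-1$.

Let $\Four$ be the Fourier--Sato transform from monodromic complexes on
$V$ to those on $V^*$, shifted so that it preserves perversity (cf.\
\cite{Br}). It is an equivalence, and it identifies the costalk at $0$
with the global cohomology shifted by $[-17]$. Since $\IC_S$ is self-dual,
\begin{equation}\label{E:mu}
\mu(v,u)=\dim H^{-16}(V^*,\Four\IC_S).
\end{equation}

Let $Z\subset\prod_l\PP(V_l)$ be the variety defined by \eqref{E:slice}.
It is the quotient by $(\CC^*)^5$ of the open set $S^\circ\subset S$ where
all five vectors are non-zero. So $Z$ is irreducible, normal and
$6$-dimensional. It is rational, since general $x$ and $y$ determine the
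rows up to scalars. Let $\calE\subset Z\times V$ be the sum of the five
tautological line bundles, and let $\calY\subset Z\times V^*$ be its
annihilator. Let $\pi:\calE\to V$ and $\rho:\calY\to V^*$ be the
projections. The map $\pi$ is proper, has image $S$, and is an isomorphism
over $S^\circ$. Hence $\pi_*\IC_\calE=\IC_S\oplus\calK$, where $\calK$ is
a sum of shifts of simple perverse sheaves. Each of these is supported on
one of the subspaces $\bigoplus_{k\ne l}V_k$. The Fourier transform
exchanges a subbundle with its annihilator, and commutes with direct image
along the projective variety $Z$. Therefore
\begin{equation}\label{E:four}
\rho_*\IC_\calY=\Four\IC_S\oplus\Four\calK .
\end{equation}

\smallskip
{\it Step 2: the curves.} Let $\xi=(\xi_1,\dots,\xi_5)\in V^*$ have all
$\xi_l\ne0$. The covectors $\xi_1,\xi_2,\xi_3$ define a line in each of
$\PP(V_1),\PP(V_2),\PP(V_3)$. We denote the product of these lines by
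$(\PP^1)^3$. Put
\[
\Delta=\beta_1\beta_2\beta_3-\beta_1\gamma_2\alpha_3
-\gamma_1\alpha_2\beta_3 .
\]
A non-zero $x$ killed by the three rows and by $\xi_4$ exists if and only
if a $4\times4$ determinant $\varphi$ vanishes. Similarly, $y$ exists if
and only if a determinant $\psi$ vanishes. As $\xi_4$ and $\xi_5$ vary,
these run over all non-zero elements of the spans of the maximal minors:
\begin{align*}
\varphi&\in\la\Delta,\ \alpha_1(\beta_2\beta_3-\gamma_2\alpha_3),\
\alpha_1\alpha_2\beta_3,\ \alpha_1\alpha_2\alpha_3\ra,\\
\psi&\in\la\Delta,\ (\beta_1\beta_2-\gamma_1\alpha_2)\gamma_3,\
\beta_1\gamma_2\gamma_3,\ \gamma_1\gamma_2\gamma_3\ra .
\end{align*}
Let $Y_\xi=\{\varphi=\psi=0\}\subset(\PP^1)^3$. Then $\rho^{-1}(\xi)$ maps
onto $Y_\xi$, and the fibers of this map are products of projective
spaces.

Let $\Omega'\subset V^*$ be the open set where $Y_\xi$ is a smooth curve
and the equations $\alpha_1=\gamma_3=\Delta=0$ define a single reduced
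point $P_\xi$ of $(\PP^1)^3$. For $\xi\in\Omega'$ the curve $Y_\xi$ is an
intersection of two divisors of type $(1,1,1)$, so it is connected of
genus one. It contains $P_\xi$. Let $H_1,H_2,H_3$ be the pull-backs of the
class of a point from the three factors of $(\PP^1)^3$.

\smallskip
{\it Step 3: $\Omega'$ is non-empty, and no non-zero integral combination
of $H_1,H_2,H_3,P_\xi$ is linearly equivalent to zero on all the curves
$Y_\xi$, $\xi\in\Omega'$.} Take the lines
\[
\beta_1=\alpha_1+2\gamma_1,\qquad \beta_2=\alpha_2+3\gamma_2,\qquad
\beta_3=\alpha_3+\gamma_3,
\]
and for $\kappa\in\CC$ take
$\varphi=\Delta+\kappa\alpha_1\alpha_2\alpha_3$ and
$\psi=\Delta+\kappa\gamma_1\gamma_2\gamma_3$. For $\kappa\ne0$ the curve
$Y_\xi$ is the member $\varphi=0$ of an anticanonical pencil on the toric
del Pezzo surface
\[
T=\{\alpha_1\alpha_2\alpha_3=\gamma_1\gamma_2\gamma_3\}\subset(\PP^1)^3 .
\]
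The member $\kappa=\infty$ is the sum of the six boundary curves. Put
$t_i=\gamma_i/\alpha_i$. On the torus $t_1t_2t_3=1$ the other members are
given by
\begin{equation}\label{E:hex}
t_1+4t_1t_2+2t_2+3t_2t_3+t_3+t_1t_3+7+\kappa=0 .
\end{equation}
The first six terms are the vertices of the Newton hexagon, in cyclic
order. So the pencil has one transversal base point in the interior of
each boundary curve, and its general member is smooth. The point $P_\xi$
is the base point on the boundary curve $\Gamma=\{\alpha_1=\gamma_3=0\}$.
In particular $\xi\in\Omega'$ for general $\kappa$.

The Laurent polynomial \eqref{E:hex} is irreducible for every $\kappa$.
Indeed, a factorization would split the hexagon into a segment and a
parallelogram, or into two triangles. In the first case the binomials on
two opposite edges would have the same root. But up to monomial factors
these binomials are
\[
(2+4t_1,\ 1+t_1),\qquad(1+4t_2,\ 1+3t_2),\qquad(1+t_3,\ 2+3t_3).
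\]
In the second case the two products of the coefficients at alternate
vertices would be equal. But they are $2$ and $12$.

Now suppose that a divisor class $N$ on $T$ is trivial on the general
members of the pencil. Blow up the six base points. The pull-back of $N$
is linearly equivalent to a combination of components of fibers. By the
previous paragraph, it is equivalent to a combination of the proper
transforms of the boundary curves. Intersecting with the six exceptional
curves shows that all coefficients vanish, so $N=0$.

It remains to see that $H_1,H_2,H_3,\Gamma$ are independent on $T$. We
have $H_i^2=0$ and $H_iH_j=1$ for $i\ne j$. Also $\Gamma H_1=\Gamma H_3=0$
and $\Gamma H_2=1$. So a relation would give
$\Gamma=\frac12(H_1-H_2+H_3)$, which contradicts $\Gamma^2=-1$.

\smallskip
{\it Step 4: the Fourier transform of $\IC_S$.} Since $Z$ is normal,
Bertini's theorem shows that $\rho^{-1}(\xi)$ is a smooth curve for
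general $\xi$. It maps onto $Y_\xi$ with connected fibers. So it is
connected, and the map is an isomorphism. Choose a dense open set
$\Omega\subset\Omega'$ over which $\rho$ is smooth with fibers $Y_\xi$.
Let $\calV=R^1\rho_*\QQ|_\Omega$. We claim that $\Four\IC_S$ is the
Goresky--MacPherson extension $\IC(\calV)$.

By the decomposition theorem $\IC(\calV)$ is a direct summand of
\eqref{E:four}. Since $\Four\IC_S$ is simple, it is enough to show that no
simple summand of $\IC(\calV)$ occurs in $\Four\calK$. Such a summand
would be constant along $V_l^*$ for some $l$. Then $\calV$ would have a
non-zero global section on $\Omega\cap\Lambda$, where $\Lambda$ is a
general translate of $V_l^*$. By the global invariant cycle theorem
\cite[4.1.1]{D}, a smooth compactification of
$\rho^{-1}(\Omega\cap\Lambda)$ would have $H^1\ne0$.

However, this variety is rational. Indeed, $\rho^{-1}(\Lambda)$ is a
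vector bundle over the surface $Z_l\subset Z$ cut out by four general
covectors $\xi_k$, $k\ne l$. We show that $Z_l$ projects birationally onto
the $\PP^1\times\PP^1$ which records two of the rows. Take a general point
of $Z$ and general covectors $\xi_k$ vanishing at it. Then the other three
vectors are recovered, up to scalars, from linear equations of full rank:
\begin{itemize}
\item If $l\le3$, use the two rows other than the $l$-th. Together with
$\xi_4$ and $\xi_5$ they determine $x$ and $y$. These determine the $l$-th
row.
\item If $l=5$, use the first two rows. Together with $\xi_4$ they
determine $x$. Then $x$ and $\xi_3$ determine the third row, and the three
rows determine $y$. The case $l=4$ is symmetric.
\end{itemize}
This contradiction proves the claim.

\smallskip
{\it Step 5: conclusion.} Let $\calY_\Omega=\rho^{-1}(\Omega)$. Choose a
resolution $\widetilde\calY\to\calY$ which is an isomorphism over
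$\calY_\Omega$. By the decomposition theorem, the direct image of
$\QQ_{\widetilde\calY}[18]$ on $V^*$ is
\[
\QQ[18]\oplus\IC(\calV)\oplus\QQ[16]\oplus\calK',
\]
where $\calK'$ is supported outside $\Omega$. Take cohomology in degree
$-16$ and use $H^2(V^*)=0$. By \eqref{E:mu} and Step~4, the image of
$H^2(\widetilde\calY)\to H^2(\calY_\Omega)$ has dimension at most
$\mu(v,u)+1$.

This image contains the classes of $H_1,H_2,H_3$ and of the section
$\xi\mapsto P_\xi$, because divisors extend to $\widetilde\calY$. Suppose
that a non-zero integral combination $N$ of these four divisors has zero
class in $H^2(\calY_\Omega)$. On a smooth compactification of
$\calY_\Omega$, a multiple of $N$ is then homologous to a divisor
supported on the boundary. The compactification is rational, so this
homology is a linear equivalence. Hence a multiple of $N$ is trivial on
$Y_\xi$ for all $\xi\in\Omega$. By specialization it is trivial for all
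$\xi\in\Omega'$, contrary to Step~3.

So the four classes are independent, and $\mu(v,u)+1\ge4$. \qed

\end{document}
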